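\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\poly}{poly}
\newcommand{\OO}{\mathcal{O}}

\title{Deterministic EF1 with Logarithmically Many Comparisons\\ for Monotone Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many questions must be asked in order to allocate $m$ indivisible items among $n$ agents in a way that is envy-free up to one item (EF1). For additive preferences, Lin, Liu, Tao, and Zhou recently showed that $\OO(\log m)$ comparisons between bundles suffice for every fixed $n$. They asked whether this extends to general monotone preferences, for which the best published bound is linear in $m$.

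We show that it does. For every fixed $n$, we give a deterministic algorithm that finds an EF1 allocation of monotone goods, or of monotone chores, using $\OO(\log m)$ comparisons. This is optimal. The algorithm combines the robust divisions that were recently used to cut a cake for five agents with a packing argument for unions of intervals. It also yields an $\varepsilon$-envy-free division of a cake among any fixed number of monotone agents with $\OO(\log(1/\varepsilon))$ queries and a number of cuts that does not depend on $\varepsilon$.
\end{abstract}

\section{Introduction}

When indivisible items are divided among agents, some envy may be unavoidable. The standard relaxation is \emph{envy-freeness up to one item} (EF1), which tolerates envy that disappears once a single item is disregarded~\cite{LMMS04,Budish11}. EF1 allocations exist under very weak assumptions. It is enough that preferences are \emph{monotone}, meaning that additional goods never hurt, or that additional chores never help~\cite{LMMS04,BSV21}.

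A monotone preference can take exponential space to describe, so algorithms access it through queries. A \emph{value query} asks an agent for her value for a bundle. A \emph{comparison query} only asks which of two bundles she prefers. The classical envy-cycle algorithm handles the items one by one, and needs a number of queries that is linear in the number $m$ of items. Oh, Procaccia, and Suksompong~\cite{OPS21} observed that one can sometimes do exponentially better. They obtained $\OO(\log m)$ value queries for two monotone agents and for three additive agents, and $\OO(\log^2 m)$ for three monotone agents. Yamagata and Sumita~\cite{YS26} improved the last bound to $\OO(\log m)$ comparisons. For every fixed $n\ge2$, deterministic algorithms need $\Omega(\log m)$ comparisons, even for identical binary preferences~\cite{OPS21,BLLST24,LLTZ26chores}.

For an arbitrary number $n$ of \emph{additive} agents, Lin, Liu, Tao, and Zhou~\cite{LLTZ26} recently obtained $\OO(n^8\log m)$ comparisons, and Dupr\'e la Tour and Igarashi~\cite{DI26} obtained $\OO(n^5\log^2 m)$ value queries in polynomial time. Both algorithms first build bundles that all agents find roughly equal, and this step depends on additivity. Lin et al.\ ask whether logarithmic query complexity is achievable for every fixed $n$ under general monotone preferences, or whether a superlogarithmic lower bound separates the two classes. We settle this question.

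\paragraph{Our contribution.}
We give a deterministic algorithm that computes an EF1 allocation of monotone goods, or of monotone chores, with $n^{\OO(n)}\log m$ comparison queries (Theorem~\ref{thm:main}). Hence the deterministic query complexity is $\Theta(\log m)$ for every fixed $n\ge 2$.

Only one step of the algorithm is exponential in $n$, and it can be avoided in two situations (Theorem~\ref{thm:poly}). For additive preferences, the algorithm uses $\poly(n)\log m$ comparisons and runs in polynomial time. This answers a question of Dupr\'e la Tour and Igarashi~\cite{DI26}. For monotone preferences, a variant uses $\poly(n)\log^2 m$ comparisons and runs in polynomial time. We do not know whether a deterministic algorithm can achieve $\poly(n)\log m$ for all monotone preferences.

If the items lie on a line, our algorithm cuts the line in only $\OO(n^5)$ places. As a result, any fixed number of monotone agents can divide a cake $\varepsilon$-envy-freely with $\OO(\log(1/\varepsilon))$ comparisons and a constant number of cuts (Corollary~\ref{cor:cake}). By contrast, connected pieces require a number of queries polynomial in $1/\varepsilon$ for seven or more agents~\cite{MS26}.

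\subsection{Technical Overview}

We describe the algorithm for goods. The proofs treat goods and chores together.

Our starting point is the approach of Filos-Ratsikas, Hollender, Latifian, and Tyrovolas~\cite{FHLT26} to connected cake-cutting for five agents. They maintain $k=n-1$ pieces that are \emph{robust}: whichever agent is removed, the others can share the pieces without envy. If each piece grows along a fixed chain of sets, robust divisions form a monotone path. What the pieces leave over is the \emph{remainder}. At a point where the remainder just becomes attractive to some agent, she can take it, and robustness takes care of everyone else.

At the bottom of the path the pieces are empty, and everyone prefers the remainder. So the approach succeeds as soon as we have the following.

\begin{quote}
\textbf{Boundary condition:} \textit{There is a robust division in which no agent prefers the remainder to her favourite piece.}
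\end{quote}

The difficulty is that the path stops when the first chain is used up, which may happen while the others have barely moved. In~\cite{FHLT26} this is overcome by the geometry of four intervals around an anchor cut. We have no such geometry, but we are free to choose and extend the chains.

\paragraph{Growing the pieces.}
Following the path until a chain is used up costs $\poly(n)\log m$ queries. We can then append more items to that chain and continue. Each such \emph{round} can be made to absorb about a $1/k$ fraction of the remaining items, but absorbing all of them in this way costs $\log^2 m$ queries. We can only afford a number of rounds that is independent of $m$. Cardinality is not a useful guide here, since a very small remainder can still be the most valuable bundle.

\paragraph{Confining the remainder.}
Cut the line of items into $K=\poly(n)$ intervals, and feed these to the chains one at a time, always to a chain that has been used up. After $K$ rounds, each chain has at most one unfinished interval. The remainder is then contained in a union of $k$ intervals, although we cannot control which ones. Let $U$ consist of every agent's best union of $k$ intervals. If some piece contains $U$, the boundary condition holds.

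\paragraph{Dominating the remainder.}
We cannot force a particular piece to absorb $U$. We only know that \emph{some} chain will be used up. We therefore construct $k$ different ways of cutting the line whose sets $U_1,\dots,U_k$ are \emph{pairwise disjoint}, and start chain $j$ with $U_j$. After one round, some piece contains its set $U_a$. Only then do we commit to the $a$-th way of cutting the line.

To find these sets, we put weights on the items, cut the line into intervals of small weight, compute $U$, and double the weights in $U$. After $\OO(\log m)$ repetitions, every item belongs to only a small fraction of the sets produced. For arbitrary sets this would not give even two disjoint ones. For unions of few intervals it does. The items at which the line is cut are set aside, and are inserted at the very end by envy-cycle elimination.

\subsection{Related work}

\paragraph{Robust divisions.}
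Meunier and Su~\cite{MS19} proved that robust divisions of a cake exist. From~\cite{FHLT26} we take their use together with a remainder, the idea of obtaining robustness by equalizing the demand for the pieces, and the counting argument for uniqueness.

The closest work on indivisible items is that of Lin et al.~\cite{LLTZ26}. They also move suffixes of $n-1$ robust bundles into an $n$-th bundle, and they locate the transition with $\poly(n)\log m$ comparisons by grouping items into blocks. Propositions~\ref{prop:crossing} and~\ref{prop:search} are our counterparts of these two steps, and we prove them in the form that we need. Their boundary condition comes from bundles that are nearly equal for all agents. The main new ingredient here is a way to obtain it without additivity.

\paragraph{Trimming.}
Shortening overdemanded pieces until the market clears is a form of the salary adjustment process of Crawford and Knoer~\cite{CK81}, and our profiles play the role of the cutoffs of Azevedo and Leshno~\cite{AL16}. Trimming so that one piece stays whole is central to the protocol of Aziz and Mackenzie~\cite{AM16}. Aziz~\cite{Aziz26} computes such a trimming with polynomially many Robertson--Webb queries, using a shared table of grid points.

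\paragraph{Unions of intervals.}
A family of unions of $d$ intervals either has many disjoint members or can be pierced by few points~\cite{Kaiser97,Alon98}. Lemma~\ref{lem:disjoint} is a query version of this principle, and its endpoint count comes from Alon's proof~\cite{Alon98}. The doubling of weights, which we use twice, follows Clarkson~\cite{Clarkson95} and Br\"onnimann and Goodrich~\cite{BG95}.

\section{Preliminaries}

There are $n\ge2$ agents and a set $M=\{1,\dots,m\}$ of $m\ge2$ items, which we view as a line. Throughout, $k=n-1$ and logarithms are in base two. Agent $i$ has a function $v_i\colon 2^M\to\mathbb{R}_{\ge0}$ that is \emph{monotone}: $v_i(X)\le v_i(Y)$ whenever $X\subseteq Y$. Either all items are \emph{goods} and the $v_i$ are values, or all items are \emph{chores} and the $v_i$ are costs. An allocation of $M'\subseteq M$ is a partition $(A_1,\dots,A_n)$ of $M'$ into possibly empty bundles.

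\begin{definition}
An allocation is \emph{EF1} if for all agents $i,j$ there is a set $G$ with $|G|\le1$ such that $v_i(A_i)\ge v_i(A_j\setminus G)$ in the case of goods, and $v_i(A_i\setminus G)\le v_i(A_j)$ in the case of chores.
\end{definition}

\paragraph{Query complexity.}
As in~\cite{LLTZ26}, a comparison query specifies an agent $i$ and bundles $X,Y$, and reveals whether $v_i(X)\le v_i(Y)$. It can be simulated by two value queries. In running-time bounds, bundles are represented as lists of intervals, and the time needed to answer a query is not counted.

\paragraph{Tie-breaking.}
Write $X\prec_i Y$ if $v_i(X)<v_i(Y)$, or if $v_i(X)=v_i(Y)$ and the first item of the symmetric difference of $X$ and $Y$ belongs to $Y$. This is a strict total order, it can be evaluated with two queries, and $X\subsetneq Y$ implies $X\prec_i Y$. We write $X\preceq_i Y$ if $X\prec_i Y$ or $X=Y$. The words \emph{largest} and \emph{smallest}, when applied to an agent's options, refer to this order.

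\paragraph{Inserting single items.}
We use the following standard fact, whose proof we recall.

\begin{lemma}[\cite{LMMS04,BSV21}]\label{lem:insert}
Given an EF1 allocation of $M'$ and an item $g\notin M'$, we can compute an EF1 allocation of $M'\cup\{g\}$ with $\poly(n)$ queries and time.
\end{lemma}

\begin{proof}
Let every agent rank the $n$ bundles. For goods, pass bundles along cycles of envy for as long as such a cycle exists. This preserves EF1 and improves the rank of every agent involved, so it happens at most $n^2$ times. Some bundle is then unenvied, and we add $g$ to it.

For chores, if every agent envies someone, let each point to a bundle of least cost and pass the bundles along a resulting cycle. This preserves EF1. Some agent now envies nobody, and we give $g$ to her.
\end{proof}

\section{Robust Divisions}\label{sec:robust}

In this section we set up a discrete version of robust divisions, and show how it leads to an EF1 allocation.

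Fix $k$ pairwise disjoint sequences of items, which we call \emph{chains}. Chain $j$ has length $N_j\ge0$. We replace each agent by $k$ \emph{copies}, and fix an order on the $nk$ copies. Different copies may see different prefixes of the same chain. This is our substitute for cutting an item into fractions.

\begin{definition}
A \emph{profile} is a tuple $x=(x_1,\dots,x_k)$ with $x_j\in\{0,\dots,N_j\}^{nk}$. At $x$, copy $c$ \emph{sees} the set of the first $x_{jc}$ items of chain $j$. A copy of agent $i$ \emph{chooses} the chain in which it sees the $\prec_i$-largest set in the case of goods, and the $\prec_i$-smallest set in the case of chores. That set is its \emph{chosen set}. The profile is \emph{balanced} if every chain is chosen by exactly $n$ copies.
\end{definition}

Since the chains are disjoint, ties arise only between empty sets. Each copy breaks them by a fixed ranking of the chains, and we pick these rankings so that each chain comes first for exactly $n$ copies. The all-zero profile $\mathbf 0$ is then balanced. Vectors and profiles are compared coordinatewise. A chain is \emph{exhausted} if every copy sees all of it.

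\begin{lemma}[Robustness]\label{lem:robust}
Let $x$ be balanced. For every agent $i$, the other $k$ agents can be matched to the $k$ chains so that each gets a chain chosen at $x$ by one of her copies.
\end{lemma}

\begin{proof}
Any $t\ge1$ chains are chosen by $tn>tk$ copies. These belong to at least $t+1$ agents, so to at least $t$ agents other than $i$. Apply Hall's theorem.
\end{proof}

Let $\ell_j(x)$ be the number of copies that choose chain $j$. Define the \emph{excess} of $j$ as $e_j(x)=\ell_j(x)-n$ for goods, and as $e_j(x)=n-\ell_j(x)$ for chores. For a set $S$ of chains, let $e_S=\sum_{j\in S}e_j$. The excesses sum to zero. Moreover,
\begin{equation}\label{eq:mono}
\text{if $x'_j\ge x_j$ for all $j\in S$ and $x'_j\le x_j$ for all $j\notin S$, then } e_S(x')\ge e_S(x).
\end{equation}
Indeed, for goods, a copy that chooses a chain in $S$ at $x$ also does so at $x'$. For chores, the same holds for chains outside $S$.

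\begin{definition}
A \emph{grid} for chain $j$ is a subset of $\{0,\dots,N_j\}$ containing $0$ and $N_j$. The \emph{full grid} is the whole set. Consecutive grid points $a<b$ form a \emph{block} $[a,b]$, which is \emph{short} if $b=a+1$ and \emph{long} otherwise.

The \emph{ladder} of the grid is the following increasing sequence of vectors, called \emph{rungs}. Start from $(0,\dots,0)$. For each block $[a,b]$ in increasing order, raise the coordinates from $a$ to $b$ one at a time, in the order of the copies. Two consecutive rungs form a \emph{step} of that block. Given a grid for each chain, a profile is \emph{on the grids} if every $x_j$ is a rung. A profile on the full grids is called \emph{fine}.
\end{definition}

A rung of the full ladder has at most two distinct entries, and it is a rung of every grid that contains them. Conversely, the steps of a short block are steps of the full ladder.

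\paragraph{Trimming.}
Let $u$ be a profile on some grids, and suppose that there is a balanced profile $z\le u$ on the same grids. To \emph{trim} $u$, we repeat the following for as long as some chain has positive excess: move the first such chain down by one rung. Let $x$ be the result. We call chain $j$ \emph{lowered} if it was moved at least once. In that case $x_j^+$ denotes the rung above $x_j$, and the block of the step $(x_j,x_j^+)$ is the \emph{critical block} of $j$.

\begin{lemma}\label{lem:trim}
Trimming is well defined, its result $x$ is balanced, and the following hold.
\begin{enumerate}
\item[(a)] $x\ge z$ for every balanced profile $z\le u$ on the same grids.
\item[(b)] Some chain is not lowered.
\item[(c)] If $u$ is obtained from a balanced profile by decreasing only its $r$-th component, then chain $r$ is not lowered.
\item[(d)] Let $x'$ be any balanced profile. Suppose that for every $j$, either $x'_j\le x_j$, or $j$ is lowered and $x'_j\ge x_j^+$. Then $x'\le x$.
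\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the current profile $y$ satisfies $y\ge z$ and $y_j=z_j$. Then $e_j(y)\le e_j(z)=0$ by~\eqref{eq:mono}, so chain $j$ is not moved. Thus the process stays above $z$, which proves (a). It stops when no excess is positive, and then all excesses are zero.

An excess that is nonnegative at some point remains nonnegative. Indeed, moving another chain down cannot decrease it, by~\eqref{eq:mono}. The chain itself is moved only when its excess is at least one, and a step affects a single copy. In particular, a chain has nonnegative excess from its first move onwards. In the setting of (c), all chains other than $r$ start with nonnegative excess, so the excess of $r$ is never positive. This proves (c).

Now let $S$ be a nonempty set of lowered chains, and let $y$ be the profile just before the last move of a chain in $S$. That chain has positive excess at $y$, and the other chains of $S$ have been moved before. Hence $e_S(y)\ge1$. So $S$ cannot consist of all chains, which proves (b).

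For (d), suppose that $S=\{j: x'_j\not\le x_j\}$ is nonempty. It consists of lowered chains, so we can define $y$ as above. We have $x'_j\ge x_j^+\ge y_j$ for $j\in S$, and $x'_j\le x_j\le y_j$ for $j\notin S$. By~\eqref{eq:mono}, $e_S(x')\ge1$, contradicting that $x'$ is balanced.
\end{proof}

We now bring in the remainder. Let $M'$ be the set of items in the chains, and let $R(x)$ be the set of items of $M'$ that no copy sees at $x$. Say that a copy of agent $i$ \emph{outweighs} a set $Y$ at $x$ if $Y\preceq_i X$, where $X$ is its chosen set.

\begin{definition}
The condition $\Psi(x,Y)$ holds if \emph{every} copy outweighs $Y$ at $x$ in the case of goods, and if \emph{some} copy outweighs $Y$ at $x$ in the case of chores. We write $\Phi(x)$ for $\Psi(x,R(x))$.
\end{definition}

When $x$ increases, every chosen set weakly increases in the order of its agent, and $R(x)$ shrinks. So $\Phi$ is monotone: if $\Phi(x)$ holds and $x\le x'$, then $\Phi(x')$ holds. It can be evaluated with $\poly(n)$ queries. If $M'\ne\emptyset$, then $\Phi(\mathbf 0)$ fails.

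\begin{proposition}\label{prop:crossing}
Let $y'\le y$ be fine balanced profiles such that $\Phi(y)$ holds and $\Phi(y')$ fails. Suppose that for every $j$, the rungs $y'_j$ and $y_j$ are equal or consecutive. Then we can compute an EF1 allocation of $M'$ with $\poly(n)$ queries.
\end{proposition}

\begin{proof}
Let $T_j$ be the longest prefix of chain $j$ seen at $y$, and let $C_j$ be the shortest prefix seen at $y'$. Then $|T_j\setminus C_j|\le1$. Let
\[
R(y)=Y_0\subset Y_1\subset\dots\subset Y_p=R(y')
\]
be obtained by adding one item at a time, so that $0\le p\le k$. Let $h$ be the least index such that $\Psi(y',Y_h)$ fails. It exists because $\Phi(y')$ fails. Set $D=Y_h$ and $B_j=T_j\setminus D$. The sets $B_1,\dots,B_k,D$ partition $M'$.

If $h=0$, let $\hat y=y$ and $D^-=D$. Otherwise, let $\hat y=y'$ and $D^-=Y_{h-1}$. In both cases:
\begin{itemize}
\item $\Psi(\hat y,D^-)$ holds and $\Psi(y',D)$ fails;
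\item every set seen in chain $j$ at $\hat y$ or at $y'$ contains $C_j$ and is contained in $B_j$;
\item $C_j$ and $D^-$ are obtained from $B_j$ and $D$, respectively, by removing at most one item.
\end{itemize}

Consider goods. Since $\Psi(y',D)$ fails, a copy of some agent $i$ has a chosen set at $y'$ that is smaller than $D$. Hence $C_j\prec_i D$ for all $j$. Give $D$ to $i$, and assign the $B_j$ to the other agents by applying Lemma~\ref{lem:robust} to $\hat y$. The bundle of any other agent $i'$ contains the chosen set $X$ of one of her copies at $\hat y$. We have $C_j\preceq_{i'}X$ for all $j$, and $D^-\preceq_{i'}X$ because $\Psi(\hat y,D^-)$ holds. So the allocation is EF1.

Consider chores. Since $\Psi(\hat y,D^-)$ holds, a copy of some agent $i$ outweighs $D^-$ at $\hat y$. Its chosen set is the smallest set that it sees, so $D^-\preceq_i B_j$ for all $j$. Give $D$ to $i$, and assign the $B_j$ to the other agents by applying Lemma~\ref{lem:robust} to $y'$. If agent $i'$ receives $B_j$, then $C_j$ is contained in the chosen set $X$ of one of her copies at $y'$. We have $X\preceq_{i'}B_l$ for all $l$, and $X\prec_{i'}D$ because $\Psi(y',D)$ fails. So the allocation is EF1.
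\end{proof}

\section{An Efficient Algorithm for Any Number of Agents}

The goal of this section is to prove the following.

\begin{theorem}\label{thm:main}
Consider $n$ agents with monotone preferences over $m$ goods, or over $m$ chores. A deterministic algorithm computes an EF1 allocation of all items using $n^{\OO(n)}\log m$ comparison queries and $n^{\OO(n)}\poly(\log m)$ time. Together, the bundles consist of $\OO(n^5)$ intervals of the line.
\end{theorem}

\subsection{Searching among balanced profiles}

Trimming on the full grids is too expensive. We trim on small grids instead, and compare the result to what the full grids would have given.

\begin{lemma}\label{lem:steps}
Let $(p,p^+)$ be a step of a block $[a,b]$ of some grid. Let $(q,q^+)$ be a step of a block $[t-1,t]$ of the full grid of the same chain. Unless $[a,b]$ is long and contains $[t-1,t]$, either the two steps coincide, or $p^+\le q$, or $q^+\le p$.
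\end{lemma}

\begin{proof}
If $b\le t-1$, then $p^+\le q$. If $t\le a$, then $q^+\le p$. Otherwise $[a,b]$ contains $[t-1,t]$. If it is short, both steps belong to the full ladder, which is totally ordered.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $x$ be the result of trimming $u$ on some grids, and let $x^*$ be the result of trimming $u^*$ on the full grids. Suppose that every chain $j$ with $u_j\ne u^*_j$ is lowered in neither run. Suppose also that no long critical block of the first run contains the critical block of the same chain in the second run. Then $u\le u^*$ implies $x\le x^*$, and $u\ge u^*$ implies $x\ge x^*$. If $u=u^*$, then all critical blocks of the first run are short.
\end{lemma}

\begin{proof}
Every chain $j$ that is lowered in at least one run satisfies one of the following:
\begin{enumerate}
\item[(i)] it is lowered in both runs, and the steps $(x_j,x_j^+)$ and $(x_j^*,x_j^{*+})$ coincide;
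\item[(ii)] it is lowered in the first run, and $x_j^+\le x_j^*$;
\item[(iii)] it is lowered in the second run, and $x_j^{*+}\le x_j$.
\end{enumerate}
If $j$ is lowered in both runs, this is Lemma~\ref{lem:steps}. If it is lowered only in the first, then $x_j^+\le u_j=u_j^*=x_j^*$. The remaining case is symmetric.

Suppose that $u\le u^*$. A chain that is lowered in neither run has $x_j\le x_j^*$, as does a chain in case (i) or (ii). All other chains are in case (iii). Lemma~\ref{lem:trim}(d), applied to the second run with $x'=x$, gives $x\le x^*$. The proof for $u\ge u^*$ is symmetric. If $u=u^*$, then $x=x^*$. So only case (i) can occur, and all critical blocks are short.
\end{proof}

In other words, if the coarse run is not yet exact, one of its critical blocks contains a true critical block. We do not know which one, but the next lemma shows that this is enough.

\begin{lemma}\label{lem:weights}
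Fix at most $2k$ unknown blocks of the full grids, called \emph{targets}, and $\OO(1)$ required grid points in each chain. Consider a test that takes grids containing the required points, and either succeeds or flags at most two long blocks in each chain. Suppose that whenever it does not succeed, some flagged block contains a target of the same chain. Then we can make the test succeed within $\OO(k\log m)$ calls, each on grids with $\OO(k)$ points per chain.
\end{lemma}

\begin{proof}
Give every block of every full grid weight one, and let $W_j$ denote the current total weight in chain $j$. Form a grid from $0$, $N_j$, the required points, and the endpoints of each block at which the cumulative weight first reaches a positive multiple of $W_j/(8k)$. Every long block of this grid has total weight less than $W_j/(8k)$. If the test does not succeed, double all weights inside the flagged blocks, form new grids, and repeat.

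Consider the product, over all targets, of the weight of the target divided by the total weight of its chain. It starts at $m^{-2k}$ or more, and it never exceeds one. In an unsuccessful call, the weight of some target doubles, and each $W_j$ grows by a factor of at most $1+1/(4k)$. So the product grows by a factor of at least $2(1+1/(4k))^{-2k}\ge2/\sqrt e>1.2$.
\end{proof}

On grids with $\OO(k)$ points per chain, every agent can rank all the corresponding prefixes with $\poly(n)$ queries. Trimming then takes $\poly(n)$ time and no further queries. The weights are powers of two and are constant on $\poly(n,\log m)$ intervals, so they can be maintained in $\poly(n,\log m)$ time.

\begin{proposition}[Growth]\label{prop:grow}
Given a fine balanced profile $z$, we can compute a fine balanced profile $x\ge z$ at which some chain is exhausted, using $\poly(n)\log m$ queries.
\end{proposition}

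\begin{proof}
Let $u$ be the profile at which all chains are exhausted. We apply Lemma~\ref{lem:weights}. The targets are the critical blocks obtained by trimming $u$ on the full grids. The required points are the entries of $z$.

The test trims $u$ on the given grids. It succeeds if all critical blocks are short, and otherwise it flags the long ones. By Lemma~\ref{lem:compare}, some flagged block then contains a target. On success the result $x$ is fine. By Lemma~\ref{lem:trim}(a) and (b), we have $x\ge z$ and some chain is exhausted.
\end{proof}

\begin{proposition}[Search]\label{prop:search}
Given fine balanced profiles $z\le u$ such that $\Phi(u)$ holds and $\Phi(z)$ fails, we can compute profiles $y',y$ as in Proposition~\ref{prop:crossing} using $\poly(n)\log m$ queries.
\end{proposition}

\begin{proof}
We treat the chains $r=1,\dots,k$ in turn. For each $r$, we replace $z$ and $u$ by fine balanced profiles $z'$ and $u'$ with $z\le z'\le u'\le u$, such that $\Phi(u')$ holds, $\Phi(z')$ fails, and $z'_r,u'_r$ are equal or consecutive. Later replacements preserve the last property, so this suffices.

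Fix $r$, and consider grids that contain the entries of $z$ and $u$. For a rung $s$ of chain $r$ with $z_r\le s\le u_r$, let $F(s)$ be the result of trimming $u$ after replacing $u_r$ by $s$. Add a formal rung $\bot$ just below $z_r$, and set $F(\bot)=z$. By Lemma~\ref{lem:trim}(a), $F$ is nondecreasing. By Lemma~\ref{lem:trim}(c), chain $r$ is not lowered, so $F(s)_r=s$ for $s\ne\bot$. Since $F(u_r)=u$, there are consecutive rungs $s'<s$ such that $\Phi(F(s))$ holds and $\Phi(F(s'))$ fails.

The \emph{relevant blocks} of these grids are the block of the step $(s',s)$ and the critical blocks of the runs that produce $F(s)$ and $F(s')$. If $s'=\bot$, only those of $F(s)$ are included. There are at most two relevant blocks in each chain. Write $F^*$ and $\sigma'<\sigma$ for the same objects on the full grids.

We apply Lemma~\ref{lem:weights}, with the relevant blocks of the full grids as targets. The test computes $s'$ and $s$, which takes $\poly(n)$ queries. If all relevant blocks are short, it succeeds, and we can take $z'=F(s')$ and $u'=F(s)$. Otherwise it flags the long relevant blocks.

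Suppose for a contradiction that the test does not succeed and that no flagged block contains a target of the same chain. Then Lemma~\ref{lem:compare} applies to any of the runs for $s,s'$ paired with any of the runs for $\sigma,\sigma'$. Moreover, one of the three cases below occurs. This follows from Lemma~\ref{lem:steps} if $s',\sigma'\ne\bot$. Otherwise it holds because $s'=\bot$ implies $s=z_r$, and $\sigma'=\bot$ implies $\sigma=z_r$.
\begin{itemize}
\item $(s',s)=(\sigma',\sigma)$. By Lemma~\ref{lem:compare}, all relevant blocks are short, so the test succeeds.
\item $\sigma'\ne\bot$ and $s\le\sigma'$. By Lemma~\ref{lem:compare}, $F(s)\le F^*(\sigma')$. Since $\Phi$ is monotone, $\Phi(F^*(\sigma'))$ holds.
\item $s'\ne\bot$ and $\sigma\le s'$. By Lemma~\ref{lem:compare}, $F^*(\sigma)\le F(s')$. Since $\Phi$ is monotone, $\Phi(F(s'))$ holds.
\end{itemize}
Each case gives a contradiction.
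\end{proof}

\subsection{Enforcing the boundary condition}

It remains to build chains, together with a fine balanced profile at which $\Phi$ holds. Set
\[
d=nk \qquad\text{and}\qquad K=8d^2k .
\]
For a set $H\subseteq M$, the \emph{gaps} of $H$ are the maximal intervals of $M\setminus H$.

\begin{lemma}\label{lem:disjoint}
Suppose that $m>K$. Using $n^{\OO(n)}\log m$ queries, we can compute sets $H_1,\dots,H_k$ and pairwise disjoint nonempty sets $U_1,\dots,U_k$ such that, for every $j$:
\begin{enumerate}
\item[(a)] $H_j$ has at most $K$ items and at most $K$ gaps, and $U_j$ is a union of at most $d$ intervals;
\item[(b)] if $Y$ is contained in a union of at most $k$ gaps of $H_j$, then $Y\preceq_i U_j$ for every agent $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give every item weight one, and repeat the following $T=4dk\lceil\log m\rceil$ times.
\begin{enumerate}
\item Let $W$ be the total weight. For $q=1,\dots,K$, put into $H$ the first item at which the cumulative weight is at least $qW/K$.
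\item For each agent $i$, find the $\prec_i$-largest union of at most $k$ gaps of $H$. Let $U$ be the union of these $n$ sets.
\item Record the pair $(H,U)$, and double the weight of every item in $U$.
\end{enumerate}
The last item belongs to $H$, so there are at most $K$ gaps. Since $m>K$, there is at least one gap, so $U\ne\emptyset$. Every recorded pair satisfies (a), and it satisfies (b) by monotonicity. Step 2 takes $\OO(n(K+1)^k)$ queries, which gives the claimed total. It remains to find $k$ repetitions whose sets $U$ are pairwise disjoint.

Every gap has weight less than $W/K$, so one repetition multiplies the total weight by at most $1+d/K$. Let $c\ge1$ be the maximum, over all items, of the number of repetitions in which the item belongs to $U$. Then $2^c\le m(1+d/K)^T$, and so
\[
c\;\le\;\log m+\frac{2dT}{K}\;\le\;\frac{T}{4dk}+\frac{T}{4dk}\;=\;\frac{T}{2dk}.
\]

Regard the $T$ recorded sets $U$ as a family indexed by the repetitions. If two members intersect, then the left endpoint of an interval of one of them belongs to the other. Each member has at most $d$ left endpoints, and each of these lies in at most $c-1$ other members. So any $p$ members contain at most $pd(c-1)$ intersecting pairs, and one of them intersects at most $2d(c-1)$ of the others.

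Select such a member, discard it together with all members that it intersects, and repeat on the rest. Each selection discards at most $2dc$ members. We therefore select at least $T/(2dc)\ge k$ pairwise disjoint sets.
\end{proof}

In the next proof we modify the chains while keeping a fine balanced profile. To \emph{truncate} the chains is to delete the items that no copy sees. Neither truncating nor appending items at the end of a chain changes what any copy sees. So the profile stays fine and balanced.

\begin{proposition}\label{prop:boundary}
Suppose that $m>K$. Using $n^{\OO(n)}\log m$ queries, we can compute a set $E$ of at most $K$ items, chains that partition the nonempty set $M\setminus E$, and a fine balanced profile $u$ at which $\Phi$ holds.
\end{proposition}

\begin{proof}
Compute the sets of Lemma~\ref{lem:disjoint}, and let chain $j$ consist of $U_j$, listed from left to right. Apply Proposition~\ref{prop:grow} to the profile $\mathbf 0$, and let $a$ be an exhausted chain. Truncate the chains, and let $P$ be the set of items that are now in no chain. Set $E=P\cap H_a$. The nonempty intersections of $P$ with the gaps of $H_a$ partition $P\setminus E$ into at most $K$ \emph{batches}.

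For each batch in turn, append it from left to right to a chain that is currently exhausted, and apply Proposition~\ref{prop:grow} to the current profile. This again leaves some chain exhausted, so we can continue. Let $u$ be the final profile. The chains now partition $M\setminus E$, which contains $U_a\ne\emptyset$. We have used Proposition~\ref{prop:grow} at most $K+1$ times, at a total cost of $\poly(n)\log m$ queries.

We show that $\Phi(u)$ holds. The profile never decreases during this process. If a chain received no batch, then each of its items was seen by some copy after the truncation, and is still seen at $u$. If a chain received a batch, then it was exhausted just before it received its last one, so only items of that batch can be unseen at $u$. Hence $R(u)$ is contained in at most $k$ batches, and thus in at most $k$ gaps of $H_a$. By Lemma~\ref{lem:disjoint}(b),
\[
R(u)\preceq_i U_a\qquad\text{for every agent } i.
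\]
Also, every copy sees a superset of $U_a$ in chain $a$. For goods, the chosen set of a copy is at least as large as this superset, so every copy outweighs $R(u)$. For chores, some copy chooses chain $a$, because $u$ is balanced. That copy outweighs $R(u)$.
\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\le K$, insert all items one by one using Lemma~\ref{lem:insert}. Otherwise, compute $E$, the chains, and $u$ by Proposition~\ref{prop:boundary}. The profile $\mathbf 0$ is fine and balanced, and $\Phi(\mathbf 0)$ fails. So Propositions~\ref{prop:search} and~\ref{prop:crossing} give an EF1 allocation of $M\setminus E$. Finally, insert the at most $K$ items of $E$ using Lemma~\ref{lem:insert}.

The only places where the line is cut are the endpoints of the intervals of $U_1,\dots,U_k$, the two sides of each item of $H_a$, and $\OO(k)$ places created by the truncation and by Proposition~\ref{prop:crossing}. This gives $\OO(K)=\OO(n^5)$ intervals.

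Step 2 in the proof of Lemma~\ref{lem:disjoint} is executed $\poly(n)\log m$ times. Each execution takes $n^{\OO(n)}$ queries and $n^{\OO(n)}\poly(\log m)$ time. Everything else takes $\poly(n)\log m$ queries and $\poly(n,\log m)$ time in total.
\end{proof}

\subsection{Consequences}

\begin{theorem}\label{thm:poly}
For goods and for chores, an EF1 allocation can be computed deterministically in $\poly(n,\log m)$ time using
\begin{enumerate}
\item[(a)] $\poly(n)\log m$ comparison queries, if the preferences are additive;
\item[(b)] $\poly(n)\log^2 m$ comparison queries, if the preferences are monotone.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), note that $\prec_i$ is the lexicographic order on the pairs $\bigl(v_i(X),\sum_{g\in X}2^{-g}\bigr)$, and that both coordinates are additive. So the largest union of at most $k$ gaps consists of the $k$ largest gaps, or of all gaps if there are fewer. Step 2 in the proof of Lemma~\ref{lem:disjoint} can thus be carried out by sorting.

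For (b), we may assume that $m>K$, and we replace Proposition~\ref{prop:boundary} by the following procedure. Start with empty chains. While the number $\rho$ of items in no chain is at least $k$, append $\lfloor\rho/k\rfloor$ of them to each chain, apply Proposition~\ref{prop:grow}, and truncate. Some chain is exhausted, so $\rho$ decreases by at least $\lfloor\rho/k\rfloor\ge\rho/(2k)$. The procedure therefore ends after $\OO(k\log m)$ rounds. If items are taken from left to right, each round creates $\OO(k)$ new intervals.

Let $E$ consist of the fewer than $k$ items that are left. The final profile $u$ has $R(u)=\emptyset$, so $\Phi(u)$ holds. We finish as in the proof of Theorem~\ref{thm:main}.
\end{proof}

Finally, consider the cake $[0,1]$, and valuations $v_i$ defined on finite unions of intervals. Assume that they are monotone and $1$-Lipschitz, meaning that $v_i(X)\le v_i(X\cup Y)\le v_i(X)+\operatorname{length}(Y)$ for all $X,Y$. A division is \emph{$\varepsilon$-envy-free} if no agent prefers another share to her own by more than $\varepsilon$.

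\begin{corollary}\label{cor:cake}
For $n$ agents with monotone $1$-Lipschitz valuations, or costs, and for every $\varepsilon\in(0,1/2]$, a deterministic algorithm computes an $\varepsilon$-envy-free division of the whole cake with $\OO(n^5)$ cuts, using $n^{\OO(n)}\log(1/\varepsilon)$ comparison queries.
\end{corollary}

\begin{proof}
Split the cake into $m=\lceil1/\varepsilon\rceil$ intervals of equal length, treat them as items, and apply Theorem~\ref{thm:main}. Removing one item changes the value or cost of a bundle by at most $\varepsilon$.
\end{proof}

\end{document}
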